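\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\bP{{\mathbb P}}
\def\Rat{\overline{\operatorname{Rat}}}
\def\Mor{\operatorname{Mor}}
\def\Nef{\operatorname{Nef}}
\def\NE{\overline{\operatorname{NE}}}
\def\td{\operatorname{td}}

\title{The number of families of rational curves on a Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of components of the moduli space of rational curves of anticanonical degree at most $d$ on a smooth Fano threefold in characteristic $0$ is eventually a quasi-polynomial in $d$. We compute its degree and obtain the optimal bound $d^{10}/180+O(d^9)$. We also prove quasi-polynomiality, and hence Batyrev's polynomial bound, in every characteristic $p\geq 11$ for threefolds whose anticanonical model is cut out by quadrics. The key step is to rule out inseparable dominant components.
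\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano threefold over an algebraically closed field, and let $\Rat(X)$ be the closure in $\overline M_{0,0}(X)$ of the locus of maps with irreducible domain. We write $N_X(d)$ for the number of irreducible components of $\Rat(X)$ of anticanonical degree at most $d$. Confirming a conjecture of Batyrev, Beheshti, Lehmann, Riedl, and Tanimoto proved that $N_X(d)$ is bounded by a polynomial in characteristic $0$ (\cite[Theorem 1.1]{BLRT22}).

Their polynomial depends on $X$ and its degree is not specified. Moreover, Batyrev's heuristic concerns varieties over finite fields, where their theorem does not apply. In this paper we address both points. Our first result is the optimal form of the bound.

\begin{theo}\label{theo:optimal}
There is an absolute constant $C$ such that every smooth Fano threefold $X$ in characteristic $0$ satisfies
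\[
N_X(d)\leq \frac{d^{10}}{180}+Cd^9 \qquad\text{for all } d\geq 1.
\]
If $X$ is the product of $\bP^1$ and a del Pezzo surface of degree $1$, then $N_X(d)=d^{10}/180+O(d^9)$. For every other $X$ we have $N_X(d)\leq Cd^9$.
\end{theo}

\subsection{The rate of growth}

We can determine the exponent for each threefold. Let $s(X)$ be the largest of the following numbers:
\begin{itemize}
\item the Picard rank $\rho(X)$;
\item the Picard rank $\rho(F)$ of a general fiber of any del Pezzo fibration $X\to\bP^1$;
\item the number $2$, if $X$ contains a rational surface swept out by $-K_X$-lines.
\end{itemize}

\begin{theo}\label{theo:growth}
Let $X$ be a smooth Fano threefold in characteristic $0$. For large $d$ the function $N_X(d)$ is a quasi-polynomial of degree $s(X)$ with constant leading coefficient.
\end{theo}

\subsection{Positive characteristic}

We say that $X$ is \emph{cut out by quadrics} if $-K_X$ is very ample and the anticanonical model is a scheme-theoretic intersection of quadrics. In characteristic $0$ this holds for $92$ of the $105$ deformation families (see \cite{IP99}). It holds in every characteristic for prime Fano threefolds of genus at least $5$ (\cite{Tan23}).

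\begin{theo}\label{theo:charp}
There is a polynomial $P(d)$ such that $N_X(d)\leq P(d)$ for every prime $p\geq 11$ and every smooth Fano threefold $X$ in characteristic $p$ which is cut out by quadrics. For each such $X$ the function $N_X(d)$ is a quasi-polynomial for large $d$.
\end{theo}

In characteristic $p$ a dominant component of $\Rat(X)$ need not contain a free curve, and then the usual gluing arguments break down. Most of the paper is devoted to excluding this behavior.

\begin{theo}\label{theo:mbb}
Let $X$ be a smooth Fano threefold in characteristic $p\geq 11$ which is cut out by quadrics. Let $M$ be a component of $\Rat(X)$ of degree $d$ whose curves sweep out $X$.
\begin{enumerate}
\item The general member of $M$ is free.
\item If $d\geq 10$, then $M$ contains a stable map whose domain has two components, both of them free.
\end{enumerate}
\end{theo}

The idea behind (1) is that an inseparable family determines a structure of multiplicity $p$ on its general member which has a very small Hilbert function. In low degree this structure must lie on a fiber of a del Pezzo fibration, and that is impossible when $p\geq 11$. Higher degrees follow by Bend-and-Break.

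One would like to have Theorem \ref{theo:charp} for all smooth Fano threefolds in all characteristics. We do not prove this, and we do not determine the degree of the quasi-polynomial in characteristic $p$. Some restriction on $p$ is necessary in Theorem \ref{theo:mbb}; see Example \ref{exam:wild}.

\subsection{Comparison to previous work}

In characteristic $0$ the strongest earlier result is due to Burke and Jovinelly \cite{BJ22}. They classify the families of free curves on all smooth Fano threefolds and describe all components on a general member of each deformation family. They also observe that del Pezzo fibrations produce polynomially many components in a single class. Our computation of the exponent rests on their classification and on the results for surfaces in \cite{Tes09} and \cite{BLRT23}. We add the count of non-dominant components on arbitrary threefolds, the quasi-polynomiality, and the uniform bound.

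In characteristic $p$, components of spaces of rational curves have been studied for del Pezzo surfaces in \cite{BLRT23} and for cubic hypersurfaces in \cite{Kit26}. See \cite{LT26} for the conjectural picture and further references. Foliations were used to study the failure of very freeness in \cite{She10}, and the estimates for Hilbert functions in Section \ref{sec:low} follow Castelnuovo's method. Section \ref{sec:mbb} adapts the proof of Movable Bend-and-Break in \cite[Section 6]{BLRT22}, replacing generic smoothness by a count of transcendence degrees. The passage from Movable Bend-and-Break to a polynomial bound goes back to \cite[Theorem 5.13]{LT19}, and monoids of components appear in \cite{BLRT22} and \cite{BJ22}.

\section{Preliminaries}

Throughout, $X$ is a smooth Fano threefold over an algebraically closed field $k$, and degrees are taken with respect to $H=-K_X$. For stable maps in characteristic $p$ see \cite{AO01} and \cite[Section 2.2]{BLRT23}.

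A \emph{component} means an irreducible component of $\Rat(X)$ unless it is clear that we mean a component of a curve or divisor. It is \emph{dominant} if its curves sweep out $X$. It is \emph{free}, respectively \emph{birational}, if its general member is free, respectively birational onto its image. A component of degree $d$ has dimension at least $d$, with equality if it is free. In characteristic $0$ every dominant component is free (\cite[II.1 and II.3]{Kol96}).

The degree $r$ covers of the members of an irreducible family form an irreducible family. Hence every component is the closure of the family of all degree $r$ covers of the members of some birational component, for some $r\geq 1$.

\subsection{Generic curves and Bend-and-Break}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. If $A$ and $A'$ are finite collections of points or subvarieties defined over $\Omega$, we let $\td(A/A')$ be the transcendence degree of the field generated by the Chow coordinates of $A$ and $A'$ over the field generated by those of $A'$. We write $\td(A)$ for the transcendence degree over $k$. Thus $\td(A,A')=\td(A')+\td(A/A')$.

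\begin{lemm}\label{lemm:points}
Let $C\subset X_\Omega$ be an integral curve, let $x_1,x_2,\dots$ be independent generic points of $C$, and set $t_j=\td(C/x_1,\dots,x_j)$.
\begin{enumerate}
\item If $t_{j-1}>0$, then $\td(x_j/x_1,\dots,x_{j-1})=t_{j-1}-t_j+1\in\{2,3\}$.
\item If a reduced curve $C'$ contains $x_1,\dots,x_m$, then
\[
\td(C')\geq t_0-t_m+\td(C'/x_1,\dots,x_m).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The equality in (1) is additivity. The locus of $x_j$ over the algebraic closure of $k(x_1,\dots,x_{j-1})$ contains $C$, so it is a curve only if $t_{j-1}=0$. For (2), combine $\td(x_1,\dots,x_m)=t_0-t_m+m$ with $\td(x_1,\dots,x_m/C')\leq m$.
\end{proof}

The next statement is the form of Mori's lemma used in \cite[Lemma 2.1]{BLRT22}. We recall the proof since we need it in all characteristics.

\begin{lemm}\label{lemm:bb}
Let $L\subset\Omega$ be an algebraically closed extension of $k$. Let $C$ be a rational curve with $\td(C/L)=1$ which contains two distinct $L$-points $x_1,x_2$. Then $C$ specializes over $L$ to a stable map which has two distinct non-contracted components whose images contain $x_1$ and $x_2$ respectively.
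\end{lemm}

\begin{proof}
After a finite base change, the locus of $C$ gives a family of stable maps over a smooth projective curve $T$ with sections $\sigma_i$ contracted to $x_i$. Let $S$ be the normal surface obtained from the Stein factorization of its map to $T\times X$. On $S$ the sections are disjoint and have negative self-intersection. If the statement fails, then in each fiber only one component meets $\sigma_1\cup\sigma_2$. Then $\sigma_1-\sigma_2$ has degree $0$ on all fiber components, so $(\sigma_1-\sigma_2)^2=0$, a contradiction.
\end{proof}

\subsection{Planes and quadric surfaces}

In this subsection $H$ is very ample. Let $\Pi\subset X$ be the union of the planes in $X$, and let $E$ be the union of $\Pi$ and the irreducible quadric surfaces in $X$.

\begin{lemm}\label{lemm:planes}
\leavevmode
\begin{enumerate}
\item $E$ is a disjoint union of finitely many planes and quadrics.
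\item There is a morphism $\phi$ from $X$ to a projective space which embeds $X\setminus E$ and maps $E$ to a finite set.
\item Let $Y\subset X$ be an integral surface with resolution $\widetilde Y$, and let $B\subset Y_\Omega$ be a line or a smooth conic with $\td(B)\geq\deg B$. Then $K_{\widetilde Y}+H$ is not nef. If $\td(B)>\deg B$, then $Y\subset E$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By adjunction, a plane has normal bundle $-2H$ and a quadric has normal bundle $-H$. On either surface every effective Cartier divisor is nef. Hence two of these surfaces cannot share a curve, so they are disjoint. Each is the only prime divisor in its numerical class, and their degrees are bounded, so there are finitely many.

(2) For large even $n$ set $D=nH+n(E-\Pi)+\frac n2\Pi$, so that $\cO(D)|_E$ is trivial. We have $H^1(E,\cO_E(j))=0$ for all $j$. Starting from $nH$ and adding one component at a time, we get $H^1(X,\cO(D-E))=0$. Thus $|D|$ is basepoint free, and it defines $\phi$.

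(3) The strict transform $\widetilde B$ is a smooth rational curve, so $\td(B)\leq \widetilde B^2+1=-K_{\widetilde Y}\cdot\widetilde B-1$. This gives $(K_{\widetilde Y}+H)\cdot\widetilde B<0$. If $\td(B)>\deg B$, then $\widetilde B^2\geq\deg B$, and the Hodge Index Theorem gives $\deg Y\leq\deg B\leq 2$.
\end{proof}

\begin{lemm}\label{lemm:e5}
Let $B\subset X$ be a curve of degree at most $4$ whose normalization is a free rational curve. Then either $\Pi\cdot B\leq 1$, or $B$ is a conic which meets exactly two planes, each with multiplicity one.
\end{lemm}

\begin{proof}
In characteristic $0$ the planes are the divisors of type E5, and the six types of threefolds containing one are listed in \cite[Lemma 4.3 and Theorem 2.4]{BLRT22}. Five of them contain a single plane, and for these the bound $\Pi\cdot B\leq 1$ is verified in \cite[Section 6.4]{BLRT22}. On the sixth we have $H\sim 3A+\Pi$, where $A$ is the pullback of a line under a conic bundle over $\bP^2$ and $\Pi$ consists of two sections (\cite[Section 8.2]{BLRT22}). So either $B$ is a fiber or $\Pi\cdot B\leq 1$.

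In characteristic $p$, every smooth Fano threefold lifts to the ring of Witt vectors by \cite{KT25}. The planes and the free curve lift as well, because their obstruction spaces vanish. Intersection numbers and birationality onto the image are preserved, so the statement follows from the characteristic $0$ case.
\end{proof}

\section{Low degree curves in positive characteristic}\label{sec:low}

\begin{theo}\label{theo:low}
Suppose that $k$ has characteristic $p\geq 11$ and that $X\subset\bP^N$ is cut out by quadrics. Then every dominant component of degree $d\leq 4$ is free.
\end{theo}

It suffices to treat birational components. For the rest of this section we suppose that $W$ is a dominant birational component of $\Mor(\bP^1,X)$ of degree $d\leq 4$ containing no free curve. We give $W$ its reduced structure. Let $f\in W$ be a general point, let $C$ be its image, and let $T\subset H^0(\bP^1,f^*T_X)$ be the tangent space of $W$ at $f$. Then $\dim T\geq\max(d+3,5)$ and $C\not\subset E$.

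\subsection{A multiple structure}

Let $z$ be a coordinate on $\bP^1$, and let $\cT$ be the saturation of $T_{\bP^1}$ in $f^*T_X$.

\begin{lemm}\label{lemm:b}
The subsheaf $\cL\subset f^*T_X/\cT$ generated by $T$ is a line bundle of degree $b\geq\max(d-1,1)$.
\end{lemm}

\begin{proof}
Since $T$ contains $H^0(T_{\bP^1})$ and $f$ is not free, $\cL$ has rank at most one. So it is enough to show that $\dim (T\cap H^0(\cT))\leq 3$. This is clear if $f$ is an immersion.

A plane which meets $X$ in a curve of degree at least $3$ lies in $X$. Thus $C$ is a line, a conic, a twisted cubic, or a non-planar quartic. If $f$ is not an immersion, then $f=(1:z^2:z^3:z^4)$ in suitable coordinates, and $H^0(\cT)$ is spanned by $H^0(T_{\bP^1})$ and $z^{-1}f'$. Choose affine coordinates $x,y$ with $x\circ f=z^2$ and $y\circ f=z^3$. Over the formal neighborhood of $f$ in $W$, the function $\partial_z(x\circ f_w)$ has a unique simple zero near $z=0$. Since no member of $W$ is an immersion, $\partial_z(y\circ f_w)$ also vanishes there. Differentiating in $w$ shows that the $y$-component of any element of $T$ has zero derivative at $z=0$. The $y$-component of $z^{-1}f'$ is $3z$, so $z^{-1}f'\notin T$.
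\end{proof}

For a section $s$ of a line bundle on $X$, let $\nu(s)$ be the order of vanishing along $\bP^1\times\{f\}$ of its pullback under $ev\colon\bP^1\times W\to X$. Since $ev$ is dominant, $\nu$ is a valuation. We also apply it to divisors. Let $Z\subset X$ be the scheme-theoretic closure of the subscheme defined at the generic point of $C$ by the ideal
\[
\mathfrak a=\{s\in\cO_{X,C}\mid \nu(s)\geq p\}.
\]
As $\cL\neq 0$, some element of $\cO_{X,C}$ has $\nu=1$. Hence $Z$ has multiplicity at least $p$ along $C$.

We write $h_Y$ for the Hilbert function of a subscheme $Y\subset\bP^N$.

\begin{lemm}\label{lemm:gap}
\leavevmode
\begin{enumerate}
\item $h_Z(m)\leq\sum_{i\geq 0}\max(md-ib+1,0)$.
\item If a divisor in $|H|$ or $|2H|$ contains $Z$, then one of its prime components contains $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $s$ be a section of a line bundle $A$ with $\nu(s)=i<p$. The leading term $\sigma$ of $ev^*s$ is a non-zero section of $f^*A\otimes\operatorname{Sym}^iT^\vee$. The surjection $\lambda\colon T\otimes\cO\to\cL$ makes $\cL^{-i}$ a subbundle of $\operatorname{Sym}^iT^\vee\otimes\cO$. We claim that
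\begin{equation}\label{eq:leading}
\sigma\in H^0(\bP^1,f^*A\otimes\cL^{-i}).
\end{equation}
This can be checked at the generic point $\xi$ of $\bP^1\times\{f\}$. The differential of $ev$ has rank $2$ at $\xi$, and it has rank at most $2$ everywhere because $W$ contains no free curve. So its kernel is a subbundle near $\xi$. Given $v\in T\otimes k(z)$ with $\lambda(v)=0$, some vector $v+g\partial_z$ lies in this kernel at $\xi$. Extend it to a local vector field in the kernel. This vector field annihilates $ev^*s$ in a local trivialization of $A$, and the term of order $i-1$ gives $\partial_v\sigma=0$. A form of degree $i<p$ which is annihilated by all these $\partial_v$ is a multiple of $\lambda^i$. This proves \eqref{eq:leading}.

Part (1) follows by filtering $H^0(X,\cO(mH))$ by $\nu$. For (2), \eqref{eq:leading} shows that a prime divisor $D$ not containing $Z$ satisfies $b\,\nu(D)\leq D\cdot C$. If this held for all components of the given divisor, its valuation would be at most $2d/b\leq 4<p$.
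\end{proof}

We will use the following values of the bound in Lemma \ref{lemm:gap}(1):
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & d=1&d=2&d=3&d=4\\ \hline
h_Z(1)\leq&3&6&6&7\\
h_Z(2)\leq& &15&16&18\\
h_Z(5)\leq& & & &84
\end{array}
\end{equation}
Let $\Lambda\cong\bP^n$ be the linear span of $Z$. The first row shows that $n\leq 6$, that $n=6$ forces $d=4$, and that
\begin{equation}\label{eq:bezout}
2^{n-1}<11d\leq pd.
\end{equation}
Moreover $n\geq 3$. Otherwise $X\cap\Lambda$ would lie in a line or a conic, and could not contain $Z$.

\subsection{A surface of small degree}

\begin{lemm}\label{lemm:surface}
There is a prime divisor $\Sigma\subset X$ which contains $Z$, spans $\Lambda$, and has degree at most $2^{n-2}$.
\end{lemm}

\begin{proof}
\textbf{Case 1:} $\Lambda=\bP^N$. A general curve section of $X$ has degree at most $2^{N-3}$, spans $\bP^{N-2}$, and has canonical class $H$. So $2N-4\leq 2^{N-3}$. Since $N\leq 6$, we get $N=6$, $d=4$, and $\deg X=8$. A non-degenerate threefold in $\bP^6$ has $h_X(2)\geq 22>h_Z(2)$. So some member of $|2H|$ contains $Z$, and we apply Lemma \ref{lemm:gap}(2).

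\textbf{Case 2:} $\Lambda\neq\bP^N$. Let $R$ be the local ring of the scheme $X\cap\Lambda$ at the generic point of $C$. Since $\cO_{X,C}$ is regular of dimension $2$, we can write $R=\cO_{X,C}/gI$ with $g\neq 0$ and $I$ an ideal of finite colength $l$. Then $l$ is the length of the largest submodule of $R$ of finite length.

We claim that $dl\leq 2^{n-1}$. We may assume $l>0$. The ring $R$ has embedding dimension at most $2$. So we can choose $n-3$ quadrics containing $X$ which cut out in $\Lambda$ a scheme that is regular of dimension $3$ at a general point of $C$. Let $G$ be its irreducible component containing $C$, so that $\deg G\leq 2^{n-3}$. Write $R=\cO_{G,C}/g'I'$ as before. Then $I'$ also has colength $l$. Two general quadrics containing $X$ have local equations $g'u$ and $g'v$ on $G$, where $u,v\in I'$ and $u$ is coprime to $g'v$. The components of $\operatorname{div}(u)$ through $C$ form a cycle of degree at most $2^{n-2}$. It meets the second quadric properly, and with multiplicity at least $l$ along $C$. This proves the claim.

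By \eqref{eq:bezout} we have $l<p$, so $I\not\subset\mathfrak a$. Hence some hyperplane containing $\Lambda$ has a local equation $gu_0$ on $X$ with $\nu(u_0)<p$. By Lemma \ref{lemm:gap}(2), a prime component $\Sigma$ of this hyperplane section contains $Z$. Its local equation cannot divide $u_0$, so it divides $g$. Thus $\Sigma$ is a component of $X\cap\Lambda$, and $\deg\Sigma\leq 2^{n-2}$ by B\'ezout's theorem.
\end{proof}

\begin{lemm}\label{lemm:degree}
We have $\deg\Sigma\leq 5$ and $H\cdot\Sigma^2\leq 0$.
\end{lemm}

\begin{proof}
Set $\delta=\deg\Sigma$. If a form of degree $m$ vanishes on $Z$ but not on $\Sigma$, then $pd\leq m\delta$. Therefore
\begin{equation}\label{eq:same}
h_\Sigma(m)=h_Z(m)\qquad\text{whenever } m\delta<11d.
\end{equation}
By \eqref{eq:bezout} this applies to $m=2$.

Suppose that $\delta\geq 6$, so that $n\geq 5$. A general subspace of codimension $2$ in $\Lambda$ meets $\Sigma$ in a set $\Gamma$ of $\delta$ points spanning $\bP^{n-2}$. This subspace contains no line of $X$. Since $X$ is cut out by quadrics, no three points of $\Gamma$ are collinear.

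Choose six non-coplanar points of $\Gamma$. Projection from any one of them maps the other five to distinct non-collinear points. So these five lie on the union of a plane and a line which both miss the chosen point. It follows that $h_\Gamma(j)\geq 6$ for $j\geq 2$. Taking hyperplane sections twice gives
\[
h_\Sigma(m)\geq\sum_{j=0}^m(m-j+1)h_\Gamma(j).
\]
In particular $h_\Sigma(2)\geq 2n+7$. By \eqref{eq:table} and \eqref{eq:same} we must have $d=4$ and $n=5$. Then $5\delta\leq 40<44$, so \eqref{eq:same} applies to $m=5$. But $h_\Sigma(5)\geq 6+20+60>84$, a contradiction.

Thus $\delta\leq\min(5,2^{n-2})\leq n$. A general hyperplane section of $\Sigma$ is an integral curve of degree at most $n$ spanning $\bP^{n-1}$, so its arithmetic genus $p_a$ is at most $1$. By adjunction $H\cdot\Sigma^2=2p_a-2\leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:low}]
The prime divisors satisfying the conclusion of Lemma \ref{lemm:degree} form finitely many irreducible families. Two distinct members of one family are disjoint because $H\cdot\Sigma^2\leq 0$. They are linearly equivalent because $X$ is rationally chain connected and so has trivial Albanese variety. Hence the members of a positive-dimensional family are contained in the fibers of a morphism $\pi\colon X\to\bP^1$ with $\pi_*\cO_X=\cO_{\bP^1}$. The generic fiber of $\pi$ is a regular del Pezzo surface, and for $p\geq 11$ such a surface is smooth (\cite{PW22}, \cite[Proposition 5.2]{BT22}). So all but finitely many of these divisors are smooth fibers of fibrations.

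Since $f$ is general and $W$ is dominant, $\Sigma$ is such a smooth fiber. The inequality $\nu(\Sigma)\geq 2$ says that $T\subset H^0(\bP^1,f^*T_\Sigma)$. As $T$ generates a subsheaf of rank $2$, the bundle $f^*T_\Sigma$ is globally generated. The normal bundle of $\Sigma$ is trivial, so $f$ is free. This contradicts our assumption on $W$.
\end{proof}

\section{Non-dominant components}

In this section we assume that either $k$ has characteristic $0$ or $X$ is as in Theorem \ref{theo:low}. Let $V\subset X$ be the union of the finitely many surfaces swept out by non-dominant components of degree at most $2$. In characteristic $0$ the next statement follows from \cite[Theorem 1.2]{BLRT22}.

\begin{prop}\label{prop:V}
Every non-dominant component sweeps out an irreducible component of $V$.
\end{prop}

\begin{proof}
Let $Y\subset X$ be an integral surface and let $B\subset Y_\Omega$ be a rational curve of degree $e$ with $w=\td(B)\geq e$. It suffices to show that $Y\subset V$, and we use induction on $e$.

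If $e\leq 2$, then $B$ cannot lie in a dominant component, for such a component has dimension $e$ and $B$ would be its generic member. So $B\subset V$, and hence $Y\subset V$.

Let $e\geq 3$. By Lemma \ref{lemm:points}(1), independent generic points $x_1,\dots,x_{w-1}$ of $B$ are independent generic points of $Y$, and $\td(B/x_1,\dots,x_{w-1})=1$. Apply Lemma \ref{lemm:bb}. Assign each $x_i$ to a non-contracted component of the limit passing through it, using different components for $x_1$ and $x_2$. If a component with image $B_j$ receives $n_j$ points, then $\td(B_j)\geq n_j$. At least two components receive points and $\sum n_j\geq e-1$, so $n_j\geq\deg B_j$ for some $j$. This curve $B_j$ lies in $Y$ and has degree less than $e$, so we conclude by induction.
\end{proof}

\begin{lemm}\label{lemm:scrolls}
Let $Y$ be an irreducible component of $V$ and let $\widetilde Y$ be the minimal resolution of its normalization. Then either $\widetilde Y\cong\bP^2$ and $H$ has degree $1$ or $2$ on lines, or $\widetilde Y$ is a $\bP^1$-bundle over a curve and $H$ has degree $1$ on the fibers.
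\end{lemm}

\begin{proof}
The divisor $K_{\widetilde Y}+H$ is not nef. In characteristic $p$ this is Lemma \ref{lemm:planes}(3). In characteristic $0$ the curves $B$ sweeping out $Y$ are free on $\widetilde Y$, so $-K_{\widetilde Y}\cdot B-1\geq H\cdot B$.

By the Cone Theorem, $K_{\widetilde Y}+H$ is negative on a $K_{\widetilde Y}$-negative extremal ray. By minimality $H$ is positive on every $(-1)$-curve, so this ray is not spanned by one. The two other types of extremal ray give the two cases.
\end{proof}

\section{Movable Bend-and-Break in positive characteristic}\label{sec:mbb}

In this section $X$ is as in Theorem \ref{theo:mbb}. We call a rational curve in $X_\Omega$ \emph{moving} if it is not contained in $V$. Note that $E\subset V$.

\subsection{Breaking curves through generic points}

Fix $d\geq 5$ and assume in this subsection that all dominant components of degree less than $d$ are free.

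\begin{lemm}\label{lemm:count}
Let $B\subset X_\Omega$ be a rational curve of degree $e<d$.
\begin{enumerate}
\item If $B$ is moving, or if $e\leq 2$ and $B\not\subset E$, then $\td(B)\leq e$.
\item If $B$ is moving and $\td(B/A)=e$, then $B$ is the generic member of a free component, and it is disjoint from every curve which is algebraic over $A$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Proposition \ref{prop:V} a moving curve lies in a dominant component, which is free and has dimension $e$. The general member of a free component avoids any given subset of codimension $2$. The remaining case of (1) is Lemma \ref{lemm:planes}(3).
\end{proof}

\begin{defi}
A \emph{splitting} of a component $M$ of degree $d$ is an $\Omega$-point of $M$ which is birational onto its image and has one of the following forms, where $B_1,B_2$ are moving curves with $\td(B_1,B_2)=d-1$:
\begin{enumerate}
\item[(a)] a union $B_1\cup B_2$;
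\item[(b)] a chain $B_1\cup\ell\cup B_2$, where $\ell$ is a line in $\Pi$.
\end{enumerate}
\end{defi}

By Lemma \ref{lemm:count}, in both cases each $B_i$ is the generic member of a free component. In case (b) the two curves are independent and disjoint. In case (a) the node does not map to $\Pi$. Otherwise its image would be algebraic over $B_1$, and the freeness of $B_2$ would give $\td(B_2/B_1)\leq\deg B_2-2$.

\begin{prop}\label{prop:split}
Every dominant birational component $M$ of degree $d$ has a splitting.
\end{prop}

\begin{proof}
Let $C$ be the generic member of $M$. In the notation of Lemma \ref{lemm:points} we have $t_0\geq d$. Let $m$ be the largest index with $t_m>0$. Then $m\geq 2$ and $t_m\in\{1,2\}$. Write $x=(x_1,\dots,x_m)$.

If $t_m=1$, apply Lemma \ref{lemm:bb} over $\overline{k(x)}$. If $t_m=2$, then $x_{m+1}$ is a generic point of $X$ over $k(x)$. Choose a generic linear subspace $\Lambda$ of codimension $2$ through $\phi(x_{m+1})$, where $\phi$ is as in Lemma \ref{lemm:planes}(2). Then $\Lambda$ is generic over $k(x)$ and $\td(C/x,\Lambda)=1$. The curve $\phi^{-1}(\Lambda)$ misses $E$ and every curve which is algebraic over $x$. In this case apply Lemma \ref{lemm:bb} over $\overline{k(x,\Lambda)}$.

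In both cases we obtain a stable map $g\in M$. Let $C_0$ be the union of the moving components of its image, and let $C_1\supset C_0$ be the union of the components not contained in $E$. Each $x_i$ is a generic point of $X$, so it lies on $C_0$. If $t_m=2$, then $C_1$ meets $\phi^{-1}(\Lambda)$, so $\td(C_1/x)\geq 1$. Lemma \ref{lemm:points}(2) now gives
\[
\td(C_0)\geq d-2,\qquad \td(C_1)\geq d-1.
\]
By Lemma \ref{lemm:count}(1), $\deg C_0\geq d-2>d/2$. Two components of the domain of $g$ map onto moving curves, so $C_0$ is reducible. The non-moving components have total degree at most $2$. Hence every component $B$ of $C_1$ satisfies $\td(B)\leq\deg B$.

\textbf{Case 1:} no component of the image lies in $E$. Then $C_1$ is connected. List its components with the non-moving ones first, so that every moving component which is not first in the list meets an earlier component. By Lemma \ref{lemm:count}(2), each such moving component lowers the bound $\td(C_1)\leq\deg C_1$ by one. So there is only one of them, and $\deg C_1=d$. Thus $g$ is a splitting of type (a).

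\textbf{Case 2:} some component lies in $E$. Then $\td(C_1)=\deg C_1=d-1$, and $g$ is birational onto $C_1\cup\ell$ for a line $\ell\subset E$, apart from any contracted components. Each component $B$ of $C_1$ has transcendence degree $\deg B$ over the others. By Lemma \ref{lemm:count}(2), each moving component is disjoint from the rest of $C_1$, and so it meets $\ell$.

Let $B_1,B_2$ be two moving components. If $C_1$ had other components, then one of them, say $B'$, would meet $\ell$. The line $\ell$ would join distinct points of the finite sets $B_1\cap E$ and $B'\cap E$. It would then be algebraic over $(B_1,B')$, and $B_2$ would miss it. So $C_1=B_1\cup B_2$.

By Lemma \ref{lemm:count}(2) again, $B_1$ and $B_2$ meet $\ell$ in independent generic points of a component of $E$. This component contains the line through them, so it is a plane. Since $B_1\cap B_2=\varnothing$, stability rules out contracted components. Thus $g$ is a splitting of type (b).
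\end{proof}

\subsection{Freeness}

\begin{proof}[Proof of Theorem \ref{theo:mbb}(1)]
We show by induction on $d$ that the general member of a dominant birational component $M$ is free and that the pullback of $\Pi$ to it is reduced. The freeness of the other dominant components follows by taking covers. For $d\leq 4$ we use Theorem \ref{theo:low} and Lemma \ref{lemm:e5}. For $d\geq 5$ let $g$ be a splitting of $M$.

If $g$ has type (a), then $g^*T_X$ is globally generated and $g^*\Pi$ is a reduced divisor in the smooth locus of the domain. Both properties pass to the general member of $M$.

Suppose that $g$ has type (b). We have $N_{\ell/X}\cong\cO(1)\oplus\cO(-2)$, and by induction $B_1$ and $B_2$ are transverse to $\Pi$. By \cite[Lemma 2.6]{GHS03} (see also \cite[Section 2.2]{BLRT23}), the normal sheaf $N_g$ restricts to $\cO(1)\oplus\cO$ on $\ell$ and is globally generated on each $B_i$. So $H^1(N_g(-y))=0$ for a general point $y\in B_1$. This means that the evaluation map on the stack of one-pointed stable maps is smooth at $(g,y)$. It is then smooth at a general point over $M$, so $M$ is free.

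Finally, $B_1\cup B_2$ meets $\Pi$ transversally at $\Pi\cdot B_1+\Pi\cdot B_2-2$ points other than the two nodes. These points persist under deformation, and their number is the degree of $\Pi$ on the members of $M$.
\end{proof}

\subsection{Lines in planes}

We now know that Lemma \ref{lemm:count} and Proposition \ref{prop:split} hold in all degrees. It remains to pass from splittings of type (b) to splittings of type (a).

\begin{lemm}\label{lemm:node}
Let $M$ be a dominant component of degree $d$ containing a stable map $g$ which is birational onto its image. Suppose that $g$ has a node such that each of its two sides is either a moving curve or a chain $A\cup\ell\cup B$, where $A$ is moving, $\ell$ is a line in $\Pi$, and $B$ is moving or is a line not contained in $E$. Then $M$ has a splitting of type (a).
\end{lemm}

\begin{proof}
On a chart of the moduli stack at $g$, the locus where the node persists is defined by one equation. So $g$ is a specialization of a map $T_1\cup T_2\in M$, again birational onto its image, such that $T_1,T_2$ are deformations of the two sides and $\td(T_1,T_2)\geq d-1$.

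If $T_i$ is irreducible, it is moving and $\td(T_i)\leq\deg T_i$. If $T_i$ is reducible, then $\td(T_i)\leq\deg T_i-1$. For two components this follows from Lemma \ref{lemm:count}. For three components, the middle one has negative intersection with $\Pi$, so it is a line in $\Pi$ and is algebraic over the outer two.

So one side, say $T_2$, is irreducible. It meets $T_1$, so $\td(T_2/T_1)\leq\deg T_2-1$. Hence $\td(T_1)=\deg T_1$, which forces $T_1$ to be irreducible, and $\td(T_1,T_2)=d-1$.
\end{proof}

\begin{lemm}\label{lemm:conic}
Let $R$ be the generic member of a dominant component of conics, and suppose that $\Pi_0\cdot R=\Pi_1\cdot R=1$ for two distinct planes $\Pi_0,\Pi_1$. Then $R$ specializes to a union of lines $L_0\cup L_1$ defined over $k$ with $\Pi_i\cdot L_j=\delta_{ij}$ and $L_j\not\subset E$.
\end{lemm}

\begin{proof}
Choose a family of stable maps in this component over a smooth projective curve, whose general member is a smooth conic meeting $\Pi_0$ in a varying point. No fiber has a component in $\Pi_i$, since such a component contributes at most $-2$ to the degree of $\Pi_i$ and a second line contributes at most $1$. So the pullbacks of $\Pi_0$ and $\Pi_1$ are disjoint sections with $\sigma_0^2<0$ and $\sigma_1^2\leq 0$. As $(\sigma_0-\sigma_1)^2\neq 0$, they meet different components $L_0,L_1$ of some fiber. These lines are not contained in $E$ by Lemma \ref{lemm:planes}(1).
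\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mbb}(2)]
A component of multiple covers of free curves contains covers with two components. So let $M$ be birational of degree $d\geq 5$, and suppose that it has no splitting of type (a). We prove by induction on $d$ that every splitting $B_1\cup\ell\cup B_2$ of $M$ has $\deg B_i\leq 4$. By Proposition \ref{prop:split} this gives $d\leq 9$.

Suppose that $\deg B_1\geq 5$. Choose a splitting $G$ of the component of $B_1$ which is independent of $B_2$, and specialize $B_1$ to $G$ while fixing $B_2$. By the proof of Theorem \ref{theo:mbb}(1), the points of $B_1$ over $\Pi$ specialize to smooth points of $G$ on its moving components. So $M$ contains a stable map $G\cup\ell'\cup B_2$, where $\ell'\subset\Pi$ is a line attached to such a point. If $G$ has type (a), then Lemma \ref{lemm:node} applied to the node of $G$ gives a contradiction.

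Thus the component of $B_1$ has no splitting of type (a). By induction both moving components of $G$ have degree at most $4$. So $M$ contains a chain
\[
A\cup\ell''\cup R\cup\ell'\cup B_2,
\]
where $A,R,B_2$ are independent generic members of free components, $\deg R\leq 4$, and $\Pi\cdot R\geq 2$. By Lemma \ref{lemm:e5} we can apply Lemma \ref{lemm:conic} to $R$. Specializing $R$ while fixing $A$ and $B_2$, we find in $M$ the chain
\[
A\cup\ell_0\cup L_0\cup L_1\cup\ell_1\cup B_2
\]
with lines $\ell_i\subset\Pi_i$. Lemma \ref{lemm:node} applied to the node $L_0\cap L_1$ gives a contradiction.
\end{proof}

\section{Counting components}

\subsection{Quasi-polynomiality}

Assume that $k$ has characteristic $0$ or that $X$ is as in Theorem \ref{theo:mbb}. Then every dominant component is free, and those of degree at least $10$ contain a union of two free curves. In characteristic $0$ the latter fact is \cite[Theorem 1.4]{BLRT22}.

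\begin{prop}\label{prop:dominant}
The number of dominant components of degree at most $d$ is a quasi-polynomial for large $d$.
\end{prop}

\begin{proof}
Let $\cF_e$ be the stack of one-pointed genus $0$ stable maps $g$ of degree $e$ such that $g^*T_X$ is globally generated. The evaluation map $\cF_e\to X$ is smooth, and the connected components of $\cF_e$ correspond to the dominant components of degree $e$. Let $x$ be a geometric generic point of $X$, and let $\mathsf M_e$ be the finite set of connected components of the fiber $\cF_{e,x}$. The dominant components of degree $e$ correspond to the orbits of the absolute Galois group of $k(X)$ on $\mathsf M_e$.

Attaching two pointed maps to a contracted $\bP^1$ which carries the new marked point gives a morphism $\cF_e\times_X\cF_{e'}\to\cF_{e+e'}$. It makes
\[
\mathsf M=\{0\}\sqcup\coprod_{e\geq 1}\mathsf M_e
\]
a commutative graded monoid. Associativity follows from the connectedness of $\overline M_{0,4}$. The Galois group acts by monoid automorphisms.

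For $e\geq 10$, each component of $\cF_e$ meets the image of a gluing morphism. The source of this morphism is smooth over $X$, so each of its components dominates $X$. Hence every orbit in $\mathsf M_e$ contains a sum of two elements of lower degree, and so every element of $\mathsf M_e$ is such a sum. Therefore $\mathsf M$ is generated by the finite set $\mathsf M_{\leq 9}$, and the Galois group acts through a finite group $G$.

By Noether's theorem the graded ring $\mathbb Q[\mathsf M]^G$ is finitely generated. Its Hilbert function counts the orbits on $\mathsf M_e$. This function and its partial sums are eventually quasi-polynomials.
\end{proof}

\begin{prop}\label{prop:nondominant}
Let $Y$ be an irreducible component of $V$. The number of components of degree at most $d$ which sweep out $Y$ is at most $(d+1)^2$. For large $d$ it is a quasi-polynomial, of degree $2$ if $\widetilde Y$ is a Hirzebruch surface and of degree $1$ otherwise.
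\end{prop}

\begin{proof}
We use Lemma \ref{lemm:scrolls}. If $\widetilde Y$ is irrational, the rational curves on it are the fibers. In degree $e$ their covers form one irreducible family of dimension $2e-1\geq e$. It cannot lie in a dominant component, which has dimension $e$, so it gives exactly one component.

Otherwise $\widetilde Y$ is $\bP^2$ or a Hirzebruch surface. Cox coordinates show that each non-zero nef class $\gamma$ is represented by a unique maximal irreducible family $M_\gamma$ of maps $\bP^1\to\widetilde Y$ sweeping out $\widetilde Y$. Up to reparametrization it has dimension $-K_{\widetilde Y}\cdot\gamma-1$. Every component sweeping out $Y$ is the closure of the image of some $M_\gamma$, and then
\begin{equation}\label{eq:cone}
(K_{\widetilde Y}+H)\cdot\gamma<0.
\end{equation}

Conversely, assume \eqref{eq:cone}. A component containing the image of $M_\gamma$ cannot be dominant, for dimension reasons. So it comes from some $M_{\gamma'}$. By properness, a general member of $M_\gamma$ has the same image in $\overline M_{0,0}(X)$ as a stable map of class $\gamma'$. Hence $\gamma'-\gamma$ is a sum of curves contracted by $\widetilde Y\to Y$. Since $K_{\widetilde Y}$ is non-negative on these curves, $\dim M_{\gamma'}\leq\dim M_\gamma$. So the two images have the same closure, and $\gamma'=\gamma$.

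We are therefore counting the nef classes which satisfy \eqref{eq:cone} and $H\cdot\gamma\leq d$. They are the lattice points of bounded degree in a half-open rational cone. This cone has dimension $\rho(\widetilde Y)$, because a line or a fiber satisfies \eqref{eq:cone}. The statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:charp}]
Quasi-polynomiality follows from Propositions \ref{prop:V}, \ref{prop:dominant}, and \ref{prop:nondominant}. The threefolds in question lift to characteristic $0$ by \cite{KT25}, so they have finitely many anticanonical Hilbert polynomials. Thus they occur among the geometric fibers of one family of finite type over $\mathbb Z$. The number of geometric components of the fibers of a morphism of finite type is bounded. So there is an absolute constant $c$ which bounds both $|\mathsf M_{\leq 9}|$ and the number of irreducible components of $V$. Then
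\[
N_X(d)\leq\binom{d+c}{c}+c(d+1)^2. \qedhere
\]
\end{proof}

\subsection{The optimal bound}

From now on $k$ has characteristic $0$, and we may assume $k=\mathbb C$. We use two classification results.

\begin{theo}[{\cite[Theorems 1.1 and 1.2]{BJ22}}]\label{theo:BJ}
Let $X$ be a smooth Fano threefold which is not a product. A class $\alpha$ is represented by a component of very free curves if and only if $\alpha\in\Nef_1(X)\setminus\partial\NE(X)$ and $H\cdot\alpha\geq 4$, and this component is unique. Every other dominant component has degree at most $3$, has class in $\partial\NE(X)$, or parametrizes multiple covers of conics.
\end{theo}

\begin{theo}[\cite{Tes09}, \cite{BLRT23}]\label{theo:testa}
On a smooth del Pezzo surface $S$ in characteristic $0$, a nef class of anticanonical degree at least $3$ is represented by at most one birational component of $\Rat(S)$. It is represented by exactly one if it is ample.
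\end{theo}

The remaining components of $\Rat(S)$ are the components of degree at most $2$ and their multiple covers. The number of components of degree at most $2$ is bounded independently of $S$. Let $v(S)$ be the volume of the set of nef classes of degree at most $1$, normalized by the lattice of integral classes. Counting lattice points, and noting that $\bP^2$ has no curves of degree at most $2$, we get
\begin{equation}\label{eq:surface}
N_S(d)=v(S)d^{\rho(S)}+O(d^{\rho(S)-1})
\end{equation}
with an absolute implied constant. The same formula holds if we count only dominant components.

\begin{proof}[Proof of Theorems \ref{theo:optimal} and \ref{theo:growth}]
We have shown that $N_X(d)$ is eventually a quasi-polynomial. It is non-decreasing, so its leading coefficient is constant. It remains to estimate its growth.

\textbf{Case 1:} $X=\bP^1\times S$. Here $s(X)=\rho(S)+1$. The space of morphisms to $X$ is a product, so
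\[
N_X(d)=-1+\sum_{0\leq a\leq d/2}\bigl(1+N_S(d-2a)\bigr)=\frac{v(S)}{2s(X)}\,d^{s(X)}+O(d^{s(X)-1})
\]
with an absolute implied constant. If $S$ has degree at least $2$, then $s(X)\leq 9$. If $S$ has degree $1$, then $s(X)=10$, and Peyre's constant $\alpha(S)=\rho(S)v(S)$ equals $1$ by \cite{Der07}. So $v(S)=1/9$ and the leading coefficient is $1/180$.

\textbf{Case 2:} $X$ is not a product. By Theorem \ref{theo:BJ} the components of very free curves contribute $\asymp d^{\rho(X)}$. The components of degree at most $3$ and the covers of conics contribute $O(d)$.

The curves of a dominant component with class in $\partial\NE(X)$ are contracted by a conic bundle or a del Pezzo fibration. In the first case they are covers of conics. There are finitely many del Pezzo fibrations. For each of them, the dominant components it contracts correspond to the Galois orbits of dominant components on the geometric generic fiber $F$. The Galois group acts on $N_1(F)$ through a finite group. By Theorem \ref{theo:testa} and \eqref{eq:surface}, the fibration contributes $\asymp d^{\rho(F)}$.

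By Proposition \ref{prop:nondominant}, the non-dominant components contribute $\asymp d^2$ if some $\widetilde Y$ is a Hirzebruch surface, and $O(d)$ otherwise. A Hirzebruch surface gives a rational surface swept out by lines. Conversely, such a surface is a component $Y$ of $V$, and either $\widetilde Y$ is a Hirzebruch surface or $Y$ carries a $2$-dimensional family of lines. In the latter case $Y$ is contractible by \cite[Lemma 4.3]{BLRT22}, so $\rho(X)\geq 2$. Altogether $N_X(d)\asymp d^{s(X)}$.

In Case 2 we have $\rho(X)\leq 5$ by the classification (\cite{IP99}) and $\rho(F)\leq 9$, so $N_X(d)=O(d^9)$. We check that the constant is absolute. Smooth Fano threefolds are bounded, and $\Nef_1(X)$ is locally constant in families (\cite{dFH12}). This bounds the contribution of very free curves uniformly. Boundedness also bounds the number of components of degree at most $3$. That number bounds the number of components of $V$. It bounds the number of del Pezzo fibrations up to a factor of $2$, since each fibration contracts a dominant component of degree at most $3$; alternatively, the fibrations correspond to faces of the Mori cone, which is also locally constant (\cite{dFH12}). Hence $N_X(d)\leq Cd^9$ with $C$ independent of $X$.
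\end{proof}

\section{Examples}

\begin{exam}
The exponent $s(X)$ can be much larger than the Picard rank. The blow-up of $\bP^3$ along a smooth intersection of two cubics has $\rho(X)=2$ and is fibered in cubic surfaces, so $N_X(d)\asymp d^7$. If $\rho(X)=1$, then $N_X(d)$ grows linearly unless $X$ contains a rational surface swept out by lines, in which case it grows quadratically. The threefolds of genus $12$ in \cite[Example 4.7]{BLRT22} are of the second kind.
\end{exam}

\begin{exam}\label{exam:wild}
In characteristic $2$, consider the well-known wild conic bundle
\[
X=\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subset\bP^2\times\bP^2 .
\]
It is a smooth Fano threefold with $H=\cO(2,1)$, and it is cut out by quadrics. The fibers of the first projection are double lines, so $X$ is covered by curves of degree $1$. These are never free. Thus Theorem \ref{theo:mbb}(1) fails without a hypothesis on the characteristic.
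\end{exam}

\end{document}
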